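\documentclass[11pt]{article}
\usepackage{latexsym,amssymb,amsmath}
\def\demo{\noindent{\bf Proof. }}
\def\QED{\hfill$\Box$}
\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}
\def\Q{\mathfrak{Q}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}

\begin{center}
{\large\bf Complete intersection toric ideals and Hartshorne's conjecture}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We prove that a projective variety of codimension $c$ which is
locally a complete intersection, and is invariant under a torus of
dimension $c+2$, is a complete intersection. For arbitrary local complete
intersection schemes a torus of dimension $2c$ is enough. Both bounds are
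optimal for every $c\geq 2$, and they do not depend on the degree, the
ambient dimension or the characteristic. In particular Hartshorne's
conjecture holds for toric varieties with local complete intersection
singularities, in a larger range than the conjectured one. It follows that
a toric ideal of height $c$ is a complete intersection as soon as its toric
ring is one in codimension $c+2$. We apply this to graphs and to oriented
graphs.
\end{abstract}

\section{Introduction}
Let $B=k[x_1,\ldots,x_q]$ be a polynomial ring over a field $k$. Give each
$x_i$ a degree $a_i\in\mathbb{Z}^n$, and assume that $a_1,\ldots,a_q$ lie
in an open half-space. We call this a {\it positive grading\/}, and we call
the dimension $r$ of the span of the $a_i$ its {\it rank\/}. A graded ideal
of height $c$ is a {\it complete intersection\/} if $c$ elements generate
it. The basic examples of graded ideals are the toric ideals, for which
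$r=q-c$. Our aim is to decide when the complete intersection property of a
graded ideal can be checked locally, away from the origin.

Gitler, Reyes and Villarreal \cite{GRV} proved that the toric ideal of a
bipartite graph is a complete intersection exactly when the graph is a ring
graph, and they identified the configurations that obstruct this. Arbitrary
graphs were treated in \cite{BGR,TT}, and the graphs all of whose
orientations give binomial complete intersections were found in
\cite{GRVega}. For general toric ideals there is a recursive description of
the complete intersections \cite{FMS}, and height two is described in
\cite{PS}. A basic question remains: if an ideal of height $c$ is not a
complete intersection, must this be visible at a prime whose height is
bounded in terms of $c$?

This is the local form of a problem of Hartshorne \cite{Ha}. He conjectured
that a smooth variety of dimension $d$ and codimension $c$ in projective
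space is a complete intersection if $d>2c$. The known positive results
mostly bound the degree of the variety or the degrees of its equations
\cite{BV,BEL,ESS,IR}, or the number of equations \cite{Fa}. We use symmetry
instead, and we allow singularities.

Section~\ref{core} contains the main theorem
(Theorem~\ref{main}). Let $I$ be a saturated graded ideal which is locally
a complete intersection of height $c$ outside the origin. Then $I$ is a
complete intersection under either hypothesis in the following table. The
last column gives a counterexample, for each $c\geq2$, when the rank is one
less.
$$
\begin{array}{lcl}
I\mbox{ prime},&r\geq c+3&\quad\mathbb{P}^1\times\mathbb{P}^c\subset\mathbb{P}^{2c+1}\\
I\mbox{ arbitrary},&r\geq 2c+1&\quad\mbox{two disjoint copies of }
\mathbb{P}^{c-1}\mbox{ in }\mathbb{P}^{2c-1}
\end{array}
$$
Thus a variety of codimension $c$ which is a local, but not a global,
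complete intersection is not invariant under any torus of dimension $c+2$.
This settles Hartshorne's conjecture, and its extension to local complete
intersections, for all varieties with a linear torus action of complexity
less than $c$ (Corollary~\ref{proj}). We prove nothing about varieties with
little or no symmetry.

The proof goes by induction along the facets of the cone spanned by the
degrees. Passing to a suitable facet lowers the rank by one and the height
by at least one. The remaining equations are then generators of equivariant
vector bundles on the facet, which we show to be trivial
(Theorem~\ref{bundles}). For the maximal torus of projective space, the
splitting of equivariant bundles of small rank is due to Kaneyama \cite{Ka}
and Klyachko \cite{Kl}. Ilten and S\"uss \cite{IS} studied it for smaller
tori. We need, and prove, a version on singular complete intersections.
Producing equations one degree at a time from a split conormal bundle is an
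idea of Faltings \cite{Fa}. The closest result for ideals that we know is
the classification by Terai and Yoshida \cite{TY} of the squarefree
monomial ideals that are complete intersections outside the origin. To our
knowledge no degree-independent bound was known for toric ideals of
arbitrary height.

In Section~\ref{toric} we answer the question above for toric ideals. If
such an ideal has height $c$ and is not a complete intersection, then it
fails to be one at a prime containing at most $2c+2$ variables, and this
number is optimal (Theorem~\ref{purity}). In Section~\ref{oriented} we
translate this into contractions of oriented graphs.

The proofs in Section~\ref{core} use only standard facts on depth and local
cohomology, for which we refer to \cite{BH}.

\section{Multigraded complete intersections}\label{core}
Throughout this section $B$ has a positive grading of rank $r$, and
$\m=(x_1,\ldots,x_q)$. The words {\it graded\/} and {\it homogeneous\/}
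refer to the $\mathbb{Z}^n$-grading.

\begin{Definition}\rm A graded ideal $I\subset\m$ is a {\it punctured
complete intersection of height\/} $c$ if $\m$ is not an associated prime
of $B/I$, and $IB_\p$ is generated by a regular sequence of length $c$ for
every prime $\p\neq\m$ containing $I$.
\end{Definition}

All the associated primes of such an ideal have height $c$.

\begin{Definition}\rm Let $R$ be a graded quotient of $B$. A {\it graded
vector bundle of rank\/} $m$ over $R$ is a finitely generated graded
$R$-module $E$ such that $H^0_\m(E)=H^1_\m(E)=0$ and $E_\p$ is free of rank
$m$ for every prime $\p\neq\m R$ of $R$.
\end{Definition}

A {\it facet form\/} is a linear map $y\colon\mathbb{Z}^n\to\mathbb{Z}$
such that $y(a_i)\geq0$ for all $i$ and the $a_i$ with $y(a_i)=0$ span a
space of dimension $r-1$. The cone spanned by the $a_i$ is pointed. Hence
every nonzero vector of this cone is positive for some facet form.

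Fix a facet form $y$. An element of degree $a$ is said to have {\it
weight\/} $y(a)$, and $E_t$ denotes the part of weight $t$ of a graded
module $E$. Thus $B_0$ is the polynomial ring in the variables of weight
zero, and it has a positive grading of rank $r-1$. Let $\n$ be the ideal of
$B_0$ generated by these variables, and let $B_+=\bigoplus_{t>0}B_t$. Note
that
\begin{equation}\label{height}
{\rm ht}(\n B)={\rm ht}(\n)\geq r-1 .
\end{equation}
If $E$ is a finitely generated graded $B$-module, then each $E_t$ is a
finitely generated graded $B_0$-module, and
$H^i_\n(E)=\bigoplus_tH^i_\n(E_t)$.

For a prime $\q$ of $B_0$ we write $E_\q$ for the localization of $E$ as a
$B_0$-module, and we put $\Q=\q+B_+$. This is a prime of $B$, equal to $\m$
only if $\q=\n$. The ring $B_\q$ is graded by weight, its part of weight
zero is local, and $\Q B_\q$ is its unique maximal ideal that is
homogeneous for the weight. So the graded form of Nakayama's lemma applies.
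In particular a weight-graded $B_\q$-module vanishes if its localization at
$\Q$ does.

\begin{Lemma}\label{depth} Let $y$ be a facet form.
\begin{description}
\item{\rm (a)} If $J\subset\m$ is generated by a regular sequence of $j$
homogeneous elements, then $H^i_\n(B/J)=0$ for $i<r-1-j$.
\item{\rm (b)} Let $\varphi\colon E\to E'$ be a map of $B_0$-modules which
is bijective at every prime $\q\neq\n$. If $H^0_\n(E)=0$, then $\varphi$ is
injective. If also $H^1_\n(E)=H^0_\n(E')=0$, then $\varphi$ is bijective.
\end{description}
\end{Lemma}

\demo (a) By (\ref{height}) the grade of $\n B$ on $B$ is at least $r-1$.
Factoring out a regular element lowers the grade by at most one.

(b) The kernel and cokernel of $\varphi$ are $\n$-torsion. The kernel lies
in $H^0_\n(E)$. When the kernel and $H^0_\n(E')$ vanish, the cokernel
embeds in $H^1_\n(E)$. \QED

\begin{Theorem}\label{bundles} Let $R=B/I$, where $I\subset\m$ is generated
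by a regular sequence of $c$ homogeneous elements. If $r\geq c+m+2$, then
every graded vector bundle $E$ of rank $m$ over $R$ is free.
\end{Theorem}

\demo We use induction on $c+m$. If $m=0$, then $E=H^0_\m(E)=0$, so assume
$m\geq1$. Choose a facet form. If $c>0$, choose it so that one of the $c$
generators of $I$ has positive weight. The ideal $I_0$ of $B_0$ is
generated by the generators of weight zero, which form a regular sequence
of some length $c_0$. Either $c_0<c$ or $c=0$. By Lemma~\ref{depth}(a),
\begin{equation}\label{vanish}
H^i_\n(R)=0\quad\mbox{for }i\leq m .
\end{equation}
Hence $R$, and therefore $E$, has depth at least two at every prime
$\p\neq\m R$ containing $\n R$. The module $E$ also has depth at least two
at $\m$. It follows that
\begin{equation}\label{vanishE}
H^0_\n(E)=H^1_\n(E)=0 .
\end{equation}

Let $\q\neq\n$ be a prime of $B_0$ containing $I_0$. Since $E$ is free at
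$\Q$, the module $E_\q$ is free over $R_\q$, with a basis of $m$ elements
that are homogeneous for the weight. Let $m_t$ be the number of basis
elements of weight $t$. This is the rank at $\q$ of the $R_0$-module
$(E/B_+E)_t$, which is locally free outside $\n$. By (\ref{vanish}) the
ring of global functions on ${\rm Spec}(R_0)\setminus\{\n\}$ is $R_0$, so
this scheme is connected. Thus $m_t$ does not depend on $\q$, and
$\sum_tm_t=m$.

Suppose first that $c=0$ and $m_t=m$ for some $t$. The natural map
$E_t\otimes_{B_0}B\to E$ is bijective at every $\q\neq\n$. Its source is a
direct sum of copies of $E_t$, so the map is bijective by (\ref{vanishE})
and Lemma~\ref{depth}(b). Now $\n B$ is a prime different from $\m$, so $E$
is free at $\n B$. The map $(B_0)_\n\to B_{\n B}$ is faithfully flat, so
$E_t$ is free at $\n$. Being graded, $E_t$ is free, and so is $E$.

In all other cases $c_0+m_t<c+m$ for every $t$. We choose homogeneous
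generators of $E$ in order of increasing weight, starting below the least
weight that occurs in $E$. Suppose that we have chosen $m_s$ elements of
weight $s$ for each $s<t$, and that the submodule they generate contains
$E_s$ for all $s<t$. Let $G$ be the graded free $R$-module on these
elements. At each $\q\neq\n$ containing $I_0$ they are part of a basis of
$E_\q$. So the kernel of $G\to E$ is $\n$-torsion, and it vanishes by
(\ref{vanish}). Put $K=E_t/G_t$. This is a graded $R_0$-module, locally
free of rank $m_t$ outside $\n$. From (\ref{vanish}) and (\ref{vanishE}) we
get $H^0_\n(K)=0$.

If $m_t=0$, it follows that $K=0$. If $m_t>0$, then either $G=0$ or
$m\geq2$. In both cases $H^2_\n(G)=0$, by (\ref{vanish}), and hence
$H^1_\n(K)=0$. So $K$ is a graded vector bundle of rank $m_t$ over
$R_0=B_0/I_0$. The grading of $B_0$ has rank $r-1\geq c_0+m_t+2$. By
induction $K$ is free. Lifting a homogeneous basis of $K$ gives the
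required $m_t$ elements of weight $t$.

Once $t$ exceeds the weights of a finite set of generators of $E$, we have
$G=E$. \QED

\medskip

We can now prove the central result of the paper.

\begin{Theorem}\label{main} Let $I\subset B$ be a punctured complete
intersection of height $c$. Assume one of the following{\rm:}
\begin{description}
\item{\rm (a)} $I$ is prime and $r\geq c+3$.
\item{\rm (b)} $r\geq 2c+1$.
\end{description}
Then $I$ is generated by $c$ homogeneous elements.
\end{Theorem}

\demo We use induction on $c$. If $c\leq1$, then $I$ is zero or is an
unmixed ideal of height one in a factorial ring, and the assertion is
clear. Let $c\geq2$. Then $r\geq c+3$ in both cases. Put $R=B/I$.

Choose a minimal homogeneous generator of $I$, and a facet form for which
it has positive weight. Then
\begin{equation}\label{notext}
I\neq I_0B .
\end{equation}
The associated primes of $R$ have height $c<r-1$, so by (\ref{height}) none
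of them contains $\n$. Hence
\begin{equation}\label{notorsion}
H^0_\n(R)=0,\quad\mbox{and in particular}\quad H^0_\n(R_0)=0 .
\end{equation}

\noindent{\it Step 1. The local generators.} Let $U$ be the set of primes
$\q\neq\n$ of $B_0$ that contain $I_0$. For $\q\in U$ the prime $\Q$
contains $I$ and differs from $\m$. By Nakayama's lemma $I_\q$ is minimally
generated by $c$ elements that are homogeneous for the weight. They form a
regular sequence at $\Q$, in any order, and they give a basis of the
$R_\q$-module $(I/I^2)_\q$. Let $m_t(\q)$ be the number of these generators
of weight $t$. Consider the $R_0$-module
$$
N=(I/I^2)\otimes_RR_0=I/(I_0B+B_+)I .
$$
The module $N_t$ is free of rank $m_t(\q)$ at $\q$. Therefore $m_t(\q)$ is
a locally constant function on $U$. The generators of weight zero form a
regular sequence in $(B_0)_\q$ which generates $(I_0)_\q$.

\medskip

\noindent{\it Step 2. The facet is a complete intersection.} We claim that
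$m_0(\q)<c$ for some $\q\in U$. Otherwise $I$ and $I_0B$ agree at every
prime $\q\neq\n$ of $B_0$. Then $I/I_0B$ is an $\n$-torsion submodule of
$B/I_0B$, which is a free $R_0$-module. This contradicts (\ref{notext}) and
(\ref{notorsion}).

Next we show that $U$ is connected. In case (a) this holds because $I_0$ is
prime. In case (b), the minimal primes of $I_0$ are graded and belong to
$U$. By Step~1 they have height at most $c$, and by the claim one of them,
say $\p$, has height at most $c-1$. For any other minimal prime $\p'$ of
$I_0$, the ideal $\p+\p'$ is proper and
$$
{\rm ht}(\p+\p')\leq 2c-1<r-1\leq{\rm ht}(\n).
$$
So the component of $U$ defined by $\p$ meets all the others, and $U$ is
connected.

Thus the numbers $m_t=m_t(\q)$ are constant, $\sum_tm_t=c$, and
$c_0:=m_0<c$. By Step~1 and (\ref{notorsion}), $I_0$ is a punctured
complete intersection of height $c_0$ in $B_0$. In case (a) it is prime and
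$r-1\geq c_0+3$. In case (b) we have $r-1\geq 2c_0+1$. By induction, $I_0$
is generated by $c_0$ homogeneous elements. They form a regular sequence.

\medskip

\noindent{\it Step 3. Generators of positive weight.} Let $t\geq1$. Suppose
that we have chosen homogeneous elements $f_1,\ldots,f_j$ of $I$, with
$m_s$ of weight $s$ for each $s<t$, such that $J=(f_1,\ldots,f_j)$ contains
$I_s$ for all $s<t$. Step~2 provides them for $t=1$. Note that $j\leq c$.
For each $\q\in U$ the $f_i$ are part of a minimal generating set of
$I_\q$, so they form a regular sequence at $\Q$.

We show that $f_1,\ldots,f_j$ is a regular sequence in $B$. Let $\p$ be a
minimal prime of $J$. It is graded and has height at most $j<r-1$. So
$\q=\p\cap B_0$ differs from $\n$, by (\ref{height}), and it contains
$I_0$. Thus $\q\in U$ and $\p\subset\Q$. Hence $\p$ has height $j$, as
required. Since $r-1-j\geq2$, Lemma~\ref{depth}(a) gives
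$$
H^0_\n(B/J)=H^1_\n(B/J)=0 .
$$

Put $K=I_t/J_t$. This is a graded $R_0$-module, because $I_0\subset J$.
From the exact sequence
$$
0\longrightarrow K\longrightarrow (B/J)_t\longrightarrow R_t\longrightarrow0
$$
and (\ref{notorsion}) we obtain $H^0_\n(K)=H^1_\n(K)=0$. For $\q\in U$, the
module $K_\q$ is generated by the $m_t$ local generators of weight $t$.
Since $J_t\subset B_+I$, it maps onto $(N_t)_\q$, which is free of rank
$m_t$. So $K_\q$ is free of rank $m_t$, and $K$ is a graded vector bundle
over $R_0$. Moreover
$$
r-1\geq c+2\geq c_0+m_t+2 .
$$
By Step~2 and Theorem~\ref{bundles}, $K$ is free. Lift a homogeneous basis
of $K$ to $m_t$ elements of $I_t$ and add them to $f_1,\ldots,f_j$. This
completes the passage from $t$ to $t+1$.

For large $t$ we have $J=I$ and $j=c$. \QED

\begin{Example}\label{sharp}\rm Let $c\geq2$. The bounds in
Theorem~\ref{main} cannot be lowered.

(a) The $2\times2$ minors of a generic $2\times(c+1)$ matrix generate a
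prime ideal of height $c$, whose variety is smooth outside the origin.
Scaling rows and columns gives a grading of rank $c+2$. The ideal needs
$\binom{c+1}{2}>c$ generators. The five Pl\"ucker quadrics of the
Grassmannian of lines in $\mathbb{P}^4$ give another example, with $c=3$
and $r=5$.

(b) The ideal $(x_1,\ldots,x_c)\cap(x_{c+1},\ldots,x_{2c})$ of
$k[x_1,\ldots,x_{2c}]$ is a punctured complete intersection of height $c$.
It is graded for the fine grading, of rank $2c$, and it needs $c^2$
generators.
\end{Example}

In geometric terms the two theorems read as follows.

\begin{Corollary}\label{proj} Let $k$ be algebraically closed, and let
$X\subset\mathbb{P}^N$ be a nonempty local complete intersection subscheme
of pure codimension $c$. Let $T\subset{\rm PGL}_{N+1}$ be a torus that
preserves $X$. Then $X$ is a complete intersection if
$$
\dim T\geq 2c,\qquad\mbox{or if $X$ is integral and }\dim T\geq c+2 .
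$$
If $X$ is a complete intersection, then every $T$-equivariant vector bundle
on $X$ of rank at most $\dim T-c-1$ is a direct sum of line bundles
${\cal O}_X(j)$.
\end{Corollary}

\demo The inverse image of $T$ in ${\rm GL}_{N+1}$ is a torus of dimension
$\dim T+1$ that contains the scalars. Diagonalizing it gives a positive
grading of rank $r=\dim T+1$ on the homogeneous coordinate ring of
$\mathbb{P}^N$. The saturated ideal of $X$ is a punctured complete
intersection of height $c$, so Theorem~\ref{main} applies.

Let $X$ be a complete intersection, and let ${\cal E}$ be an equivariant
bundle of rank $m$ with $1\leq m\leq\dim T-c-1$. Then
$\dim X\geq\dim T-c\geq2$, so $\bigoplus_jH^0(X,{\cal E}(j))$ is a graded
vector bundle of rank $m$ over the coordinate ring of $X$. It is free by
Theorem~\ref{bundles}. \QED

\medskip

Suppose that $X$ is integral of dimension $d$ and that $T$ acts faithfully
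on it. The {\it complexity\/} of the action is $\tau=d-\dim T$. The
corollary says that $X$ is a complete intersection if $d\geq c+2+\tau$.
This includes Hartshorne's range $d>2c$ whenever $\tau<c$.

\begin{Corollary} Let $k$ be algebraically closed, and let
$X\subset\mathbb{P}^N$ be a smooth irreducible variety of codimension
$c\geq2$ that lies in no hyperplane. Then every torus in
${\rm PGL}_{N+1}$ that preserves $X$ has dimension at most $c+1$. Equality
is attained by $\mathbb{P}^1\times\mathbb{P}^c$.
\end{Corollary}

\demo A larger torus would make $X$ a complete intersection. But a smooth
complete intersection of positive dimension and codimension at least two,
lying in no hyperplane, has a finite group of projective automorphisms
\cite{Be}. \QED

\section{Toric ideals}\label{toric}
Let $A=\{a_1,\ldots,a_q\}\subset\mathbb{Z}^n$ lie in an open half-space.
The {\it toric ideal\/} $I_A$ is the kernel of the map
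$$
B\longrightarrow k[A]=k[z^{a_1},\ldots,z^{a_q}],\qquad x_i\longmapsto z^{a_i}.
$$
It is a graded prime of height $c=q-r$, and $\dim k[A]=r$. We do not assume
that $k[A]$ is normal or Cohen--Macaulay. The graded primes of $k[A]$
correspond to the faces $F$ of the cone spanned by $A$. The prime $\p_F$ is
generated by the $z^{a_i}$ with $a_i\notin F$, and its height is
$r-\dim F$.

\begin{Theorem}\label{purity} Let $I_A$ be a toric ideal of height $c$. Let
$\p$ be minimal among the primes at which $k[A]$ is not a complete
intersection. Then $\p=\p_F$ for a face $F$, the height of $\p$ is at most
$c+2$, and at most $2c+2$ of the $a_i$ lie outside $F$. Consequently the
following conditions are equivalent{\rm:}
\begin{description}
\item{\rm (a)} $I_A$ is a complete intersection.
\item{\rm (b)} $k[A]_{\p_F}$ is a complete intersection for every face $F$
of codimension at most $c+2$.
\end{description}
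\end{Theorem}

\demo The ring $k[A]$ fails to be a complete intersection at a prime
exactly when $I_A/I_A^2$ needs more than $c$ generators there. This locus
is defined by a Fitting ideal, which is graded. So $\p=\p_F$ for some face
$F$. Let $h\geq1$ be the height of $\p$, and let $q'$ be the number of
indices $i$ with $a_i\notin F$.

Let $L$ be the field of fractions of the subring generated by the $z^{a_i}$
with $a_i\in F$. Let $R'$ be obtained from $k[A]$ by inverting all nonzero
elements of this subring. Then $R'$ is a domain, graded by the free abelian
group $\mathbb{Z}^n/(\mathbb{Z}^n\cap\mathbb{R}F)$, with $L$ in degree
zero. We may write
$$
R'=L[x_i\mid a_i\notin F]/I',
$$
where the polynomial ring has a positive grading of rank $h$. The
irrelevant ideal of $R'$ is $\p R'$, so $\dim R'=h$ and the prime $I'$ has
height $c'=q'-h$. At least $\dim F=r-h$ of the $a_i$ lie in $F$, so
$c'\leq c$.

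The locus where $R'$ is not a complete intersection is again defined by a
graded ideal. By the minimality of $\p$ it consists of $\p R'$ alone. Thus
$I'$ is a punctured complete intersection, but not a complete intersection.
Theorem~\ref{main}(a), applied over $L$, gives $h\leq c'+2$. Hence
$h\leq c+2$ and $q'=h+c'\leq2c+2$.

Finally, by Nakayama's lemma $I_A$ is a complete intersection if and only
if $k[A]$ is one at all its primes. This gives the equivalence. \QED

\medskip

Example~\ref{sharp}(a) is toric and attains both bounds. For projective
toric varieties we obtain Hartshorne's conjecture, with $d>2c$ replaced by
the optimal inequality $d\geq c+2$.

\begin{Corollary}\label{torichart} Let $X$ be the projective variety of a
toric ideal that is homogeneous for the standard grading. Suppose that $X$
is locally a complete intersection, of dimension $d$ and codimension $c$.
If $d\geq c+2$, then its toric ideal is a complete intersection.
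\end{Corollary}

\demo Apply Theorem~\ref{main}(a) with $r=d+1$. \QED

\begin{Remark}\rm A small embedded deformation of a complete intersection
of positive dimension is again a complete intersection, because the
equations lift when $H^1({\cal I}(j))=0$ for all $j$. So a variety with
$d\geq c+2$ that is not a complete intersection has no flat degeneration,
in the same projective space, to a toric variety as in
Corollary~\ref{torichart}. This applies to the Grassmannian of lines in
$\mathbb{P}^4$, embedded in $\mathbb{P}^9$.
\end{Remark}

Let $G$ be a connected graph with $n$ vertices and $q\geq1$ edges. Its edge
subring $k[G]$ and toric ideal $P(G)$ are those of the columns of its
incidence matrix. The rank $r$ is $n-1$ if $G$ is bipartite and $n$
otherwise.

\begin{Corollary} Suppose that $G$ is bipartite and $q\leq2n-5$, or that
$G$ is not bipartite and $q\leq 2n-3$. Then $P(G)$ is a complete
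intersection if and only if ${\rm Proj}\,k[G]$ is locally a complete
intersection. In the bipartite case this holds if and only if $G$ is a ring
graph.
\end{Corollary}

\demo In both cases the inequality says that $r\geq(q-r)+3$, so
Theorem~\ref{main}(a) applies. The last assertion is the theorem of
\cite{GRV} that a bipartite graph has a complete intersection toric ideal
if and only if it is a ring graph. \QED

\medskip

For $n\geq5$ the complete bipartite graph ${\cal K}_{2,n-2}$ has $2n-4$
edges and gives the ideal of Example~\ref{sharp}(a). So the bipartite bound
is optimal.

\section{Toric ideals of oriented graphs}\label{oriented}
Let ${\cal D}$ be a connected acyclic oriented graph with $n$ vertices and
$q$ arcs, parallel arcs being allowed. To the arc $(i,j)$ we attach the
vector $e_j-e_i$. These vectors lie in an open half-space because
${\cal D}$ is acyclic. Their toric ideal $P_{\cal D}$ has height
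$c=q-n+1$, the cycle rank of ${\cal D}$.

Let $\pi$ be a partition of the vertices into sets that induce connected
subgraphs. We write ${\cal D}/\pi$ for the oriented graph obtained by
shrinking each part to a vertex and deleting the arcs inside the parts. If
${\cal D}/\pi$ is acyclic, we call it an {\it acyclic contraction\/} of
${\cal D}$.

\begin{Corollary}\label{contr} Let ${\cal D}$ have cycle rank $c$. Then
$P_{\cal D}$ is a complete intersection if and only if $P_{{\cal D}/\pi}$
is one for every acyclic contraction with at most $c+3$ vertices.
\end{Corollary}

\demo A face of the cone of ${\cal D}$ is cut out by a function on the
vertices that does not decrease along arcs. The arcs in the face are those
along which the function is constant. Their connected components form a
partition $\pi$ with ${\cal D}/\pi$ acyclic. Conversely, a topological
ordering of an acyclic contraction gives such a function. The face $F$
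corresponding to $\pi$ has codimension $|\pi|-1$.

The arcs in $F$ span the lattice of integer vectors with sum zero on each
part. This is a direct summand of the lattice of ${\cal D}$, and the
quotient is the lattice of ${\cal D}/\pi$. Hence inverting these arcs turns
the toric ring of ${\cal D}$ into a Laurent polynomial ring over the toric
ring of ${\cal D}/\pi$. It follows that the local ring at $\p_F$ is a
complete intersection if and only if $P_{{\cal D}/\pi}$ is one. Now apply
Theorem~\ref{purity}. \QED

\medskip

Orient a connected bipartite graph $G$ from one side to the other. Then
$P_{\cal D}=P(G)$, so $G$ is a ring graph if and only if the condition in
Corollary~\ref{contr} holds. For $c\geq2$ the graph ${\cal K}_{2,c+1}$,
oriented in this way, has $c+3$ vertices. Its toric ideal is not a complete
intersection, while that of every proper acyclic contraction is. So the
number $c+3$ is optimal.

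We do not know a classification of the prime ideals with $r=c+2$ that are
punctured complete intersections but not complete intersections. Nor do we
know whether a torus of dimension independent of $c$ suffices in
Corollary~\ref{proj} when the dimension of $X$ is large compared with $c$.

\begin{thebibliography}{99}

\bibitem{BV} W. Barth and A. Van de Ven, A decomposability criterion for
algebraic 2-bundles on projective spaces, Invent. Math. {\bf 25} (1974).

\bibitem{Be} O. Benoist, S\'eparation et propri\'et\'e de Deligne--Mumford
des champs de modules d'intersections compl\`etes lisses, J. London Math.
Soc. {\bf 87} (2013).

\bibitem{BGR} I. Bermejo, I. Garc\'{\i}a-Marco and E. Reyes, Graphs and
complete intersection toric ideals, arXiv:1210.1950.

\bibitem{BEL} A. Bertram, L. Ein and R. Lazarsfeld, Vanishing theorems, a
theorem of Severi, and the equations defining projective varieties, J.
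Amer. Math. Soc. {\bf 4} (1991).

\bibitem{BH} W. Bruns and J. Herzog, {\it Cohen--Macaulay Rings}, revised
edition, Cambridge University Press, 1998.

\bibitem{ESS} D. Erman, S. Sam and A. Snowden, Strength and Hartshorne's
conjecture in high degree, Math. Z. {\bf 297} (2021).

\bibitem{Fa} G. Faltings, Ein Kriterium f\"ur vollst\"andige Durchschnitte,
Invent. Math. {\bf 62} (1981).

\bibitem{FMS} K. Fischer, W. Morris and J. Shapiro, Affine semigroup rings
that are complete intersections, Proc. Amer. Math. Soc. {\bf 125} (1997).

\bibitem{GRVega} I. Gitler, E. Reyes and J. A. Vega, Complete intersection
toric ideals of oriented graphs and chorded-theta subgraphs,
arXiv:1212.6429.

\bibitem{GRV} I. Gitler, E. Reyes and R. H. Villarreal, Ring graphs and
complete intersection toric ideals, arXiv:math/0603718.

\bibitem{Ha} R. Hartshorne, Varieties of small codimension in projective
space, Bull. Amer. Math. Soc. {\bf 80} (1974).

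\bibitem{IS} N. Ilten and H. S\"uss, Equivariant vector bundles on
$T$-varieties, Transform. Groups {\bf 20} (2015).

\bibitem{IR} P. Ionescu and F. Russo, Manifolds covered by lines and the
Hartshorne conjecture for quadratic manifolds, Amer. J. Math. {\bf 135}
(2013).

\bibitem{Ka} T. Kaneyama, Torus-equivariant vector bundles on projective
spaces, Nagoya Math. J. {\bf 111} (1988).

\bibitem{Kl} A. A. Klyachko, Equivariant bundles on toral varieties, Math.
USSR Izv. {\bf 35} (1990).

\bibitem{PS} I. Peeva and B. Sturmfels, Syzygies of codimension 2 lattice
ideals, Math. Z. {\bf 229} (1998).

\bibitem{TT} C. Tatakis and A. Thoma, On complete intersection toric ideals
of graphs, arXiv:1110.1059.

\bibitem{TY} N. Terai and K. Yoshida, Locally complete intersection
Stanley--Reisner ideals, Illinois J. Math. {\bf 53} (2009).

\end{thebibliography}

\end{document}
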